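\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop0}{Proposition}[section]
\newtheorem{lemma0}[prop0]{Lemma}
\newtheorem{coro0}[prop0]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qedd}{\hfill$\square$\medskip}
\newcommand{\pf}{\noindent{\it Proof:}\ }

\begin{document}

\title{A direct proof of the Comon--Ottaviani theorem\\ on the typical rank of real binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Comon and Ottaviani on the ranks of real binary quartics and quintics. The main step says that a real binary form of degree $d\ge 3$ with a non-real root has rank at most $d-1$. We prove it without induction, by writing down a differential operator with distinct real roots that annihilates the form.
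\end{abstract}

\section{Introduction}

\textbf{Motivation.}
A real symmetric tensor of order $d$ and dimension $2$ is the same thing as a real binary form
$$f(x,y)=\sum_{j=0}^d\binom dj a_j\,x^{d-j}y^j .$$
Its \emph{rank} is the least $r$ for which $f=c_1l_1^d+\dots+c_rl_r^d$, with real numbers $c_j$ and real linear forms $l_j$. A rank is \emph{typical} if it is attained on a non-empty open set of forms. Comon and Ottaviani \cite{CO} found the typical ranks for $d=4,5$ and related them to the number of real roots. Blekherman \cite{B} later proved their conjecture that all ranks from $\lfloor d/2\rfloor+1$ to $d$ are typical.

The hard part of the theorem of \cite{CO} is that a non-real root forces the rank below $d$. The existing argument is an induction: find a directional derivative of $f$ that still has a non-real root, decompose it, and integrate. In \cite{CO} the derivative is found for $d\le5$ through canonical forms and a discriminant computation. Causa and Re \cite{CR} find it in every degree by winding numbers. Blekherman and Sinn \cite[Section 2]{BS} find it by interlacing and homotopies, and allow multiple roots. The integration also needs care, since $y^{d-1}$ has no $x$-antiderivative that is a $d$-th power; in \cite{BS} this is handled with the structure theorem for apolar ideals and a separate study of the exceptional forms. Reznick \cite[Theorems 5.2 and 5.3]{R} treats the degrees $3$ and $4$ individually.

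\textbf{Contribution.}
We replace this whole induction by one identity, equation (\ref{key}) below, and the triangle inequality in its case of equality. We also replace the expansion and plots of the degree $12$ invariant in \cite{CO} by one determinant of size four. Apart from linear algebra and elementary facts on roots of polynomials, the proof uses only the intermediate value theorem and Rolle's theorem.

For a quartic and a quintic respectively, put
$$J=\begin{vmatrix}a_0&a_1&a_2\\a_1&a_2&a_3\\a_2&a_3&a_4\end{vmatrix},
\qquad
g(x,y)=\begin{vmatrix}x^3&x^2y&xy^2&y^3\\a_0&a_1&a_2&a_3\\a_1&a_2&a_3&a_4\\a_2&a_3&a_4&a_5\end{vmatrix}.$$
Let $I_{12}$ be the discriminant of the cubic $g$. It is positive exactly when $g$ has three distinct real roots, and negative exactly when $g$ has a real root and a pair of non-real ones. Up to a positive factor, it is the invariant of degree $12$ of \cite{CO}. Roots are always taken in the projective line.

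\medskip

\noindent\textbf{Main Theorem} (Comon--Ottaviani)

\noindent (i) The typical ranks for $d=4$ are $3$ and $4$. For a quartic $f$ with distinct roots:
\begin{itemize}
\item[(i1)] with four real roots, the rank is $4$;
\item[(i2)] with zero or two real roots, the rank is $3$, except that it is $2$ when $J=0$.
\end{itemize}
(ii) The typical ranks for $d=5$ are $3$, $4$ and $5$. For a quintic $f$ with distinct roots:
\begin{itemize}
\item[(ii1)] with five real roots, the rank is $5$;
\item[(ii2)] with one or three real roots, the rank is $3$ if $I_{12}>0$ and $4$ if $I_{12}\le0$, except that it is $2$ when $g$ vanishes identically.
\end{itemize}
Each of the ranks $3$ and $4$ occurs on a non-empty open set of quintics with one real root, and also on one of quintics with three real roots.

\medskip

The statement in \cite{CO} omits the exceptions of rank $2$, such as $x^4+y^4$ and $x^5+y^5$, and is to be read for general forms. The version above covers every form with distinct roots.

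What is new here, as far as we know, is the proof of Proposition \ref{nonreal}. The other ingredients are known. We credit them where they appear and include their proofs, so that no step depends on the references.

\section{Preliminaries: split operators}

Let $R_d$ be the space of real binary forms of degree $d$. By an \emph{operator} we mean a real form in $\partial_x,\partial_y$. We call an operator of degree $r\ge1$ \emph{split} if it is a product of $r$ nonzero, pairwise non-proportional real linear operators. The first lemma is Sylvester's criterion; see \cite[Section 2]{R}.

\begin{lemma0}\label{sylvester}
Let $1\le r\le d$. A form $f\in R_d$ has rank at most $r$ if and only if some split operator of degree $r$ annihilates it.
\end{lemma0}
\pf
For $l=ux+vy$ put $l^\perp=v\partial_x-u\partial_y$. The split operators of degree $r$ are the products $q=l_1^\perp\cdots l_r^\perp$ with nonzero, pairwise non-proportional $l_j$. Each factor is a partial derivative in suitable coordinates, so $q\colon R_d\to R_{d-r}$ is onto and its kernel has dimension $r$. The powers $l_1^d,\dots,l_r^d$ lie in the kernel and are independent (Vandermonde), so they span it. This gives both implications, since a shorter decomposition can be padded with zero coefficients.
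\qedd

Since $\partial_x^{d-j}\partial_y^jf=d!\,a_j$, the operator $\sum_k\beta_k\partial_x^{r-k}\partial_y^k$ annihilates $f$ exactly when $(\beta_0,\dots,\beta_r)$ is in the kernel of the Hankel matrix
$$H_r=(a_{j+k})_{0\le j\le d-r,\ 0\le k\le r}.$$

To produce split operators we use the coordinates $z=x+iy$ and $\bar z=x-iy$, as Huang, Liu and Tang \cite{HLT} do in their study of the rank of biharmonic forms. The corresponding partial derivatives are $\partial=\frac12(\partial_x-i\partial_y)$ and $\bar\partial=\frac12(\partial_x+i\partial_y)$. For $n\ge1$ and $a,b\in\C$, define
$$Q_n(a,b)=\re\left[(a\partial+b\bar\partial)\,\partial^{\,n-1}\right],$$
where the real part is taken coefficient by coefficient in $\partial_x,\partial_y$. For a real form $f$ we have $Q_n(a,b)f=\re[(a\partial+b\bar\partial)\partial^{\,n-1}f]$.

The next lemma is a case of a classical fact on trigonometric polynomials whose top coefficient dominates; compare \cite{LS}.

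\begin{lemma0}\label{split}
If $|a|>|b|$, then $Q_n(a,b)$ is split.
\end{lemma0}
\pf
Regard $Q_n(a,b)$ as a polynomial in $(\partial_x,\partial_y)$ and evaluate it at the point $(2\cos\theta,-2\sin\theta)$. Then $\partial$ becomes $e^{i\theta}$, and the value is
$$\re\big(ae^{in\theta}\big)+\re\big(be^{i(n-2)\theta}\big).$$
At $\theta_k=(k\pi-\arg a)/n$, for $k=0,\dots,n$, the first term equals $(-1)^k|a|$, so the sum has sign $(-1)^k$. Hence the sum has $n$ zeros in the open interval $(\theta_0,\theta_0+\pi)$. They give $n$ distinct real roots of $Q_n(a,b)$.
\qedd

As a first use we recover a known bound \cite[Proposition 2.1]{CO}.

\begin{coro0}\label{maxrank}
Every $f\in R_d$ has rank at most $d$.
\end{coro0}
\pf
The derivative $\partial^{\,d}f$ is a constant $C\in\C$. Choose $a\ne0$ with $\re(aC)=0$. Then $Q_d(a,0)$ is split and annihilates $f$.
\qedd

\section{Real and non-real roots, with an application to quartics}

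We begin with the easy direction. The use of Rolle's theorem here comes from \cite[Proposition 3.1]{CO}; see \cite[Section 3]{R} for a sharper result going back to Sylvester.

\begin{prop0}\label{allreal}
A form $f\in R_d$, $d\ge2$, with $d$ distinct real roots has rank $d$.
\end{prop0}
\pf
A nonzero real linear operator takes $f$ to a nonzero form with $d-1$ distinct real roots. To see this, choose coordinates in which the operator is $\partial_x$. The polynomial $f(x,1)$ has degree $d$ or $d-1$ and its roots are real and simple. By Rolle's theorem, so are those of its derivative. In the case of degree $d-1$, the one remaining root of $\partial_xf$ is $(1:0)$.

Applying this factor by factor, we see that a split operator of degree $d-1$ takes $f$ to a nonzero linear form. Now use Lemma \ref{sylvester} and Corollary \ref{maxrank}.
\qedd

We come to the main step. The statement is known from \cite{CO,CR} for distinct roots, and from \cite[Theorem 2.2]{BS} in general.

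\begin{prop0}\label{nonreal}
A form $f\in R_d$, $d\ge3$, with a non-real root has rank at most $d-1$.
\end{prop0}
\pf
The root and its conjugate give a positive definite quadratic factor of $f$. After a real linear change of coordinates, which preserves the rank, this factor is $x^2+y^2=z\bar z$. So $f$ has no term in $z^d$, and the quadratic form $\partial^{\,d-2}f$ has no term in $z^2$:
$$\partial^{\,d-2}f=A\,z\bar z+\tfrac12B\,\bar z^2,\qquad A,B\in\C .$$
If $B=0$, choose $a\neq0$ with $\re(aA)=0$. Then $Q_{d-2}(a,0)f=\re(aA)\,z\bar z=0$, so the rank is at most $d-2$ by Lemmas \ref{split} and \ref{sylvester}.

Suppose that $B\ne0$. For all $a,b\in\C$,
\begin{equation}\label{key}
Q_{d-1}(a,b)f=\re\big[aA\bar z+bAz+bB\bar z\big]=\re\big[(aA+\bar b\bar A+bB)\,\bar z\big].
\end{equation}
We choose $b$ so that $\bar b\bar A$ and $bB$ point in the same direction, and $a$ so as to cancel their sum. Explicitly, write $A=|A|e^{i\varphi}$ and $B=|B|e^{i\psi}$, with $\varphi$ arbitrary if $A=0$, and take
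\begin{equation}\label{choice}
a=-(|A|+|B|)\,e^{i(\psi-3\varphi)/2},\qquad b=|A|\,e^{-i(\varphi+\psi)/2}.
\end{equation}
Then
$$aA+\bar b\bar A+bB=\Big(-(|A|+|B|)|A|+|A|^2+|A||B|\Big)e^{i(\psi-\varphi)/2}=0,$$
so $Q_{d-1}(a,b)$ annihilates $f$. It is split because $|a|-|b|=|B|>0$, and Lemma \ref{sylvester} applies.
\qedd

{\bf Example}~ For $f=x^2(x^2+y^2)$ we find $A=\frac32$ and $B=2$, so $a=-\frac72$ and $b=\frac32$. The operator $Q_3(a,b)$ is a multiple of $\partial_x(\partial_x^2-6\partial_y^2)$, and indeed
$$72f=(\sqrt6\,x+y)^4+(\sqrt6\,x-y)^4-2y^4 .$$

One more lemma identifies the exceptional forms of rank $2$.

\begin{lemma0}\label{ranktwo}
Let $f\in R_d$, $d\ge3$, have distinct roots, not all real. Its rank is $2$ if $\ker H_2\ne0$, and at least $3$ otherwise.
\end{lemma0}
\pf
If $\ker H_2=0$, apply Lemma \ref{sylvester}. Otherwise a nonzero quadratic operator $q$ annihilates $f$. If $q$ is not split, then in suitable real coordinates it is a multiple of $\partial_y^2$ or of $\partial\bar\partial$. In the first case $x^{d-1}$ divides $f$. In the second case $f=\re(cz^d)$ for some $c\in\C$, and all roots of $f$ are real. Both cases are excluded, so $q$ is split and the rank is at most $2$. It is not less, because $f$ has distinct roots.
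\qedd

\noindent\emph{Proof of the Main Theorem for quartics.}
Proposition \ref{allreal} gives (i1). Since $J=\det H_2$, Proposition \ref{nonreal} and Lemma \ref{ranktwo} give (i2).

The quartics with distinct roots and $J\ne0$ form a dense open set, on which the rank is $3$ or $4$. So no other rank is typical. This dense open set meets the non-empty open set of quartics with four distinct real roots, and also that of quartics without real roots. So both ranks are typical.
\qedd

\section{Quintics}

For a quintic, $H_3$ consists of the last three rows of the determinant defining $g$, and $H_2$ is its transpose. The coefficients of $g$ are the signed maximal minors of $H_3$. Therefore $g=0$ exactly when $\ker H_2\neq0$, and if $g\ne0$ its coefficient vector spans $\ker H_3$. As in \cite{CO}, this gives Sylvester's test for rank $3$.

\medskip

\noindent\emph{Proof of the Main Theorem for quintics.}
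Proposition \ref{allreal} gives (ii1). Let $f$ be as in (ii2). If $g=0$, the rank is $2$ by Lemma \ref{ranktwo}. If $g\ne0$, the rank is $3$ or $4$ by that lemma and Proposition \ref{nonreal}, and the cubic operators annihilating $f$ are the scalar multiples of $g(\partial_x,\partial_y)$. By Lemma \ref{sylvester}, the rank is then $3$ exactly when this operator is split, that is, when $I_{12}>0$. This proves (ii2).

To see that both signs of $I_{12}$ occur, consider
$$f=5x\left[(y^2+\eps x^2)^2+c\,x^4\right],\qquad \eps=\pm1,\quad c\in\{1,-4\}.$$
(The quintic of \cite[Example 1.2]{R} has this shape up to a scalar, with $\eps=-1$ and another value of $c$.) The roots of $f$ are given by $x=0$ and $(y/x)^2=-\eps\pm\sqrt{-c}$. They are distinct. For either $\eps$, exactly one is real when $c=1$, and exactly three are real when $c=-4$. Moreover
$$g=\begin{vmatrix}x^3&x^2y&xy^2&y^3\\5c+5&0&\eps&0\\0&\eps&0&1\\\eps&0&1&0\end{vmatrix}=(5c+4)\,y\,(x^2-\eps y^2),$$
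so $I_{12}$ has the sign of $\eps$.

Near each of these four quintics the roots stay distinct, and neither the number of real roots nor the sign of $I_{12}$ changes. By (ii2), we obtain open sets of rank $3$ and of rank $4$, both with one and with three real roots. The quintics with five distinct real roots form an open set of rank $5$. Finally, $I_{12}$ is not the zero polynomial, so the quintics with distinct roots and $I_{12}\ne0$ are dense. They all have rank $3$, $4$ or $5$, so no other rank is typical.
\qedd

Every upper bound above comes with an explicit operator, so the rank test of \cite{CO} extends to a procedure that also finds a shortest decomposition.

\subsection*{Algorithm to decompose a quintic with distinct roots}

\begin{enumerate}
\item When all roots of $f$ are real, the rank is $5$. Take $q=Q_5(a,0)$ as in Corollary \ref{maxrank}.
\item When some root is not real, compute $g$ and $I_{12}$.
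\begin{enumerate}
\item If $g=0$, the rank is $2$. Take for $q$ a nonzero element of $\ker H_2$.
\item If $I_{12}>0$, the rank is $3$. Take $q=g(\partial_x,\partial_y)$.
\item In the remaining case the rank is $4$. Choose coordinates in which $x^2+y^2$ divides $f$, and take $q=Q_4(a,b)$ with $a,b$ as in (\ref{choice}). Here $B\ne0$, since otherwise the rank would be at most $3$.
\end{enumerate}
\item Factor $q=l_1^\perp\cdots l_r^\perp$ and solve the linear system $f=\sum_jc_jl_j^5$ for the $c_j$.
\end{enumerate}

\noindent Numbered statements are cited from the arXiv versions.

\end{document}
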